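\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\E{\mathbb E}
\def\F{\mathcal F}
\def\B{\mathcal B}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{center}
{\large\textbf{A short proof of strong equidistribution\\ for random walks on compact groups}}

\vspace{5mm}

{\footnotesize \textbf{Keywords:} spread out measure, Poisson equation, martingale, law of the iterated logarithm, central limit theorem}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 60B15, 60G50, 60F15}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
Borda proved that a random walk $S_k$ on a compact metrizable group almost surely visits each fixed Borel set with the frequency given by the Haar measure exactly when its step distribution $\nu$ is adapted and spread out, and that the error then obeys the law of the iterated logarithm. We give a short, elementary proof. The third convolution power of $\sum_{k\ge1}2^{-k}\nu^{*k}$ dominates a multiple of the Haar measure, whether or not the walk is periodic, and a geometric series then turns $\sum_{k\le N}f(S_k)$ into a martingale up to a bounded error. No convergence theorem for $\nu^{*k}$, no recurrence theory and no spectral theory is needed. The same martingale yields Borda's strong laws for unbounded $f$, his approximation by a Wiener process and his central limit theorem with remainder, the last two with smaller error terms and without aperiodicity.
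\end{abstract}

\section{Introduction}

Fix a compact metrizable group $G$, and write $\mu$ for its Haar probability measure. Independent $G$-valued random variables $X_1,X_2,\dots$ with a common distribution $\nu$ generate the random walk $S_k=X_1X_2\cdots X_k$. Three properties of $\nu$ govern its long-term behavior. We call $\nu$ \emph{adapted} if the only closed subgroup containing $\supp\nu$ is $G$, \emph{strictly aperiodic} if the only closed normal subgroup with a coset containing $\supp\nu$ is $G$, and \emph{spread out} if some convolution power $\nu^{*k}$, $k\ge1$, is not singular with respect to $\mu$. By the work of Kawada and It\^o \cite{KI} and Stromberg \cite{ST}, the first two together characterize the weak convergence of $\nu^{*k}$ to $\mu$. The third upgrades the mode of convergence, see \cite{B} and \cite{AG}.

\begin{thmletter}\label{TV}
The measures $\nu^{*k}$ tend to $\mu$ in total variation precisely when $\nu$ is adapted, strictly aperiodic and spread out, and the rate is then exponential.
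\end{thmletter}

\noindent Periodicity is invisible to averages along a single trajectory. For continuous test functions this was shown by Berger and Evans \cite{BE}.

\begin{thmletter}
The measure $\nu$ is adapted precisely when $N^{-1}\sum_{k=1}^Nf(S_k)\to\int_Gf\dd\mu$ almost surely (a.s.) for each continuous $f:G\to\mathbb R$.
\end{thmletter}

\noindent The purpose of this paper is to give a simple proof of the corresponding result for Borel test functions, which is the main theorem of Borda \cite{BO}.

\begin{thm}[Borda]\label{main}
Each of the following conditions implies the other two.
\begin{enumerate}
\item[(i)] $\nu$ is adapted and spread out.
\item[(ii)] Every bounded Borel function $f:G\to\mathbb R$ satisfies
\[ \lim_{N\to\infty}\frac1N\sum_{k=1}^Nf(S_k)=\int_Gf\dd\mu\quad\text{a.s.} \]
\item[(iii)] Every bounded Borel function $f:G\to\mathbb R$ satisfies
\[ \limsup_{N\to\infty}\frac{\left|\sum_{k=1}^Nf(S_k)-N\int_Gf\dd\mu\right|}{\sqrt{N\log\log N}}<\infty\quad\text{a.s.} \]
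\end{enumerate}
\end{thm}

The substance is in (i)$\Rightarrow$(iii), and we know of three earlier routes to it. The proof in \cite{BO} starts from Theorem \ref{TV}. It goes through fourth moment estimates, interpolation, a coupling with independent blocks and Strassen's invariance principle, and then removes aperiodicity by induction along a chain of subgroups. Prohaska \cite[Theorem 4.17]{PR} obtained limit theorems for spread out walks in the wider setting of homogeneous spaces, by proving positive Harris recurrence and applying the general theory of Markov chains in \cite{MT}. Finally, Brunel and Revuz \cite{BR} showed that under (i) the transition operator $P$ is quasi-compact on the bounded Borel functions (see also the account in \cite{CL}). Once the invariant functions are identified, the spectral theory of such operators provides bounded solutions of the Poisson equation $w-Pw=f-\int_Gf\dd\mu$, and the martingale method of Gordin and Lif\v sic \cite{GL} applies.

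The last route is the closest to ours, and we use the same martingale. However, we replace Theorem \ref{TV}, Harris recurrence and quasi-compactness by the inequality
\[ \Big(\sum_{k=1}^\infty2^{-k}\nu^{*k}\Big)^{*3}\ge\eta\mu\qquad\text{for some }\eta>0 . \]
It follows from (i) in a few lines, and it lets us write down $w$ as a geometric series. Periodic walks need no separate treatment. The complete proof of Theorem \ref{main} is in Sections \ref{poissonsection}, \ref{martingalesection} and \ref{assection}. Beyond basic measure theory, it uses only the continuity of translations in $L^2(G)$ and the maximal inequality for nonnegative supermartingales.

The individual devices are classical; what we offer is the short path through them. In particular, averaging the powers of $P$ with geometric weights is a standard way around periodicity (see \cite{MT} and \cite{GM}), and producing a continuous minorant by convolution is the familiar argument behind the Steinhaus theorem. Other sources are named where they are used.

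The remaining theorems of \cite{BO} follow from the same martingale. One of them is the following characterization, and the others are stated in Section \ref{theoremssection}. Here $\nu$ is called \emph{central} if it is invariant under conjugation.

\begin{thm}[Borda]\label{central}
For central $\nu$, the following two conditions are equivalent.
\begin{enumerate}
\item[(i)] $\nu$ is adapted, strictly aperiodic and spread out.
\item[(ii)] Whenever $f:G\to\mathbb R$ is a bounded Borel function with $\int_Gf\dd\mu=0$ and $\int_Gf^2\dd\mu>0$, the variables $N^{-1/2}\sum_{k=1}^Nf(S_k)$ converge in distribution to a centered normal law with positive variance.
\end{enumerate}
\end{thm}

\section{Results}

\subsection{Preliminaries}

Let $e$ be the identity of $G$, let $S_0=e$, and let $\F_k$ be the $\sigma$-algebra generated by $X_1,\dots,X_k$. For finite $p$ the norm of $L^p(G)=L^p(G,\mu)$ is $\|\cdot\|_p$, whereas $\|f\|_\infty=\sup_G|f|$, with no exceptional set. The bounded Borel functions $h:G\to\mathbb C$ with $\int_Gh\dd\mu=0$ form a Banach space $\B_0$ under $\|\cdot\|_\infty$. Since translations act continuously on $L^2(G)$, the convolution of two bounded Borel functions is continuous.

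The transition operator $Pf(x)=\E f(xX_1)=\int_Gf(xy)\dd\nu(y)$ satisfies
\[ \E\left(f(S_k)\mid\F_{k-1}\right)=Pf(S_{k-1}),\qquad\int_GPf\dd\mu=\int_Gf\dd\mu . \]
In particular, it acts on $\B_0$ with norm at most $1$. For $p\ge1$ put
\[ L_p(f)=\sup_{x\in G}\E|f(xX_1)|^p . \]
This is finite for bounded $f$, and integration over $x$ gives $\|f\|_p^p\le L_p(f)$. Constants implied by $O$ and $\ll$ may depend on $f$, $\nu$ and the exponents involved, and in almost sure statements also on the sample point.

\subsection{The main theorems}\label{theoremssection}

In the next three theorems $\nu$ is adapted and spread out, and $f:G\to\mathbb R$ is a Borel function with $\int_Gf\dd\mu=0$. Aperiodicity is not assumed. Each of them contains the theorem with the same number in \cite{BO}. The first is the quantitative version of Theorem \ref{main}.

\begin{thm}\label{strong}
\
\begin{enumerate}
\item[(i)] Let $1\le p\le2$ and $L_p(f)<\infty$. If $\varphi$ is positive and nondecreasing with $\sum_{k\ge1}1/\varphi(k)<\infty$, then $\sum_{k=1}^Nf(S_k)=o(\varphi(N)^{1/p})$ a.s.
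\item[(ii)] Let $p>2$ and $L_p(f)<\infty$. Then $\sum_{k=1}^Nf(S_k)=O(\sqrt{N\log\log N})$ a.s.
\end{enumerate}
\end{thm}

\noindent The choice made in \cite{BO} is $\varphi(N)=N\log_1N\cdots\log_{m-1}N\,(\log_mN)^{1+\varepsilon}$ for large $N$, where $\log_i$ is the $i$th iterate of the logarithm.

When $L_2(f)<\infty$, the asymptotic variance is
\begin{equation}\label{Cdef}
C(f,\nu)=\int_Gf^2\dd\mu+2\sum_{k=1}^\infty\int_Gf\,P^kf\dd\mu ,
\end{equation}
with the series summed in the sense of Ces\`aro. We check in Lemma \ref{variance} that this number exists and is nonnegative. For strictly aperiodic $\nu$ the series converges by Theorem \ref{TV}, so $C(f,\nu)$ is the constant of \cite{BO}.

As in \cite{BO}, two processes with paths in the Skorokhod space $D[0,\infty)$ are called \emph{$o(t^\theta)$-equivalent} if finitely many moves of the following two kinds lead from one to the other: passing to a process with the same distribution, and changing a process by a term which is a.s.\ $o(t^\theta)$ as $t\to\infty$. Let $W$ denote a standard Wiener process, and $\Phi$ the distribution function of $W(1)$.

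\begin{thm}\label{wiener}
Let $0<\delta\le2$ and $L_{2+\delta}(f)<\infty$. For every $\theta>1/(2+\delta)$, the process $\sum_{k\le t}f(S_k)$ is $o(t^\theta)$-equivalent to $\sqrt{C(f,\nu)}\,W(t)$.
\end{thm}

\noindent Borda proved this for strictly aperiodic $\nu$ and $\delta<2$, with the exponent $\theta=1/2-\delta/20$, which exceeds $1/(2+\delta)$.

\begin{thm}\label{clt}
Let $L_2(f)<\infty$.
\begin{enumerate}
\item[(i)] If $C(f,\nu)>0$ and $f\in L^{2+\delta}(G)$ with $0<\delta\le1$, then for all $N\ge1$
\[ \sup_{x\in\mathbb R}\left|\Pr\left(\frac{\sum_{k=1}^Nf(S_k)}{\sqrt{C(f,\nu)N}}<x\right)-\Phi(x)\right|\ll N^{-\delta/(2+2\delta)} . \]
\item[(ii)] If $C(f,\nu)=0$, then the sums $\sum_{k=1}^Nf(S_k)$ are bounded in $L^2$.
\end{enumerate}
\end{thm}

\noindent The bound in \cite{BO}, for strictly aperiodic $\nu$ and $N\ge N_0(f,\nu,\delta)$, has an explicit constant and an additional factor $(\log N)^{\delta/(1+\delta)}$. It follows from (i) because this factor tends to infinity. We make no claim that the rates above are optimal.

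\section{The Poisson equation}\label{poissonsection}

In this section and the next, $\nu$ is adapted and spread out. Consider the probability measure $\rho=\sum_{k=1}^\infty2^{-k}\nu^{*k}$.

\begin{lem}\label{minorization}
There is an $\eta>0$ such that $\rho^{*3}\ge\eta\mu$.
\end{lem}

\begin{proof}
Let $F$ be the closure of the set of products $x_1\cdots x_k$ with $k\ge1$ and $x_i\in\supp\nu$. Such a product lies in $\supp\nu^{*k}$, so $F\subseteq\supp\rho$. The closed semigroup $F$ is a group, by a well-known argument (cf.\ \cite{GKO}): given $x\in F$, take a convergent subsequence $x^{n_j}$ of its powers with $n_{j+1}\ge n_j+2$, and note that $x^{-1}=\lim_jx^{n_{j+1}-n_j-1}\in F$. As $\nu$ is adapted, $F=G$. Thus $\rho$ gives positive mass to every nonempty open set.

As $\nu$ is spread out, $\mathrm d\rho\ge a\dd\mu$ for some bounded Borel function $a\ge0$ with positive integral. The function $b=a*a$ is continuous, nonnegative and not identically zero, and $\rho^{*3}$ dominates the measure with $\mu$-density
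\[ x\mapsto\int_Gb(y^{-1}x)\dd\rho(y) . \]
This density is continuous, and by the first paragraph it is positive at every point. Let $\eta$ be its minimum.
\end{proof}

\begin{prop}\label{poisson}
For every $h\in\B_0$ there is a $w\in\B_0$, real-valued if $h$ is, such that $w-Pw=h$ everywhere on $G$ and $\|w\|_\infty\le(6/\eta)\|h\|_\infty$.
\end{prop}

\begin{proof}
The operator $R=\sum_{k=1}^\infty2^{-k}P^k$ on $\B_0$ has norm at most $1$. For $h\in\B_0$ we have
\[ R^3h(x)=\int_Gh(xy)\dd(\rho^{*3}-\eta\mu)(y), \]
and $\rho^{*3}-\eta\mu$ is a nonnegative measure of mass $1-\eta$. Hence $\|R^3\|\le1-\eta$ and $\sum_{n\ge0}\|R^n\|\le3/\eta$. The definition of $R$ gives $P(I+R)=2R$, that is, $(I-P)(I+R)=I-R$. So we may take $w=(I+R)\sum_{n=0}^\infty R^nh$.
\end{proof}

\section{Approximation by a martingale}\label{martingalesection}

Let $f:G\to\mathbb R$ be a Borel function with $\int_Gf\dd\mu=0$ and $L_p(f)<\infty$ for some $p\ge1$. Even if $f$ is unbounded, $Pf$ belongs to $\B_0$. Proposition \ref{poisson} thus provides a real $u\in\B_0$ with $u-Pu=Pf$. In other words, $g=f+u$ satisfies $Pg=u$. Following Gordin and Lif\v sic \cite{GL}, set
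\[ D_k=g(S_k)-u(S_{k-1}),\qquad M_N=\sum_{k=1}^ND_k . \]
Then
\begin{equation}\label{differences}
\E(D_k\mid\F_{k-1})=0,\qquad\E(|D_k|^p\mid\F_{k-1})\le\left(L_p(f)^{1/p}+2\|u\|_\infty\right)^p ,
\end{equation}
and since $D_k=f(S_k)+u(S_k)-u(S_{k-1})$,
\begin{equation}\label{approximation}
\left|\sum_{k=1}^Nf(S_k)-M_N\right|\le2\|u\|_\infty .
\end{equation}

We need only the easy half of the law of the iterated logarithm for $M_N$. The proof is the usual exponential estimate (cf.\ Azuma \cite{AZ}), with a truncation.

\begin{lem}\label{lil}
If $p>2$, then $M_N=O(\sqrt{N\log\log N})$ a.s.
\end{lem}

\begin{proof}
After scaling, \eqref{differences} gives $\E(|D_k|^p\mid\F_{k-1})\le1$, and hence $\E(D_k^2\mid\F_{k-1})\le1$. Fix $N\ge3$, and let $t=\sqrt{(\log\log N)/N}$ and $\xi_k=\min\{tD_k,1\}$. Since $\exp(x)\le1+x+x^2$ for $x\le1$,
\[ \E(\exp(\xi_k)\mid\F_{k-1})\le\E(1+tD_k+t^2D_k^2\mid\F_{k-1})\le\exp(t^2) . \]
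Thus $Z_n=\exp(\xi_1+\dots+\xi_n-nt^2)$ is a nonnegative supermartingale with $Z_0=1$. If $M_n\ge3Nt$ for some $n\le N$, then either $tD_k>1$ for some $k\le N$, or $Z_n\ge\exp(2Nt^2)=\log^2N$. The Markov inequality and the maximal inequality $\Pr(\sup_nZ_n\ge\lambda)\le1/\lambda$ give
\[ \Pr\left(\max_{n\le N}M_n\ge3\sqrt{N\log\log N}\right)\le Nt^p+\frac1{\log^2N} . \]
As $p>2$, the right hand side is summable over $N=4,8,16,\dots$. The same holds for $-M_n$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Proof of the theorems}

\subsection{Almost sure asymptotics}\label{assection}

\begin{proof}[Proof of Theorem \ref{strong}]
Part (ii) is Lemma \ref{lil} combined with \eqref{approximation}. For (i) we use Chow's strong law \cite[Theorem 2.18]{HH}: if $1\le p\le2$, $0<a_k\uparrow\infty$, and $\zeta_k$ are martingale differences with $\sum_k\E|\zeta_k|^p/a_k^p<\infty$, then $\sum_{k\le N}\zeta_k=o(a_N)$ a.s. By \eqref{differences} it applies to $\zeta_k=D_k$ and $a_k=\varphi(k)^{1/p}$, and \eqref{approximation} gives the claim.
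\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i)$\Rightarrow$(iii), apply Theorem \ref{strong} (ii) to $f-\int_Gf\dd\mu$. Clearly (iii) implies (ii). For (ii)$\Rightarrow$(i) we argue as in \cite{BO}. If (i) fails, then some Borel set $B$ with $\mu(B)<1$ a.s.\ contains every $S_k$, $k\ge1$. Indeed, if $\nu$ is not adapted, take a proper closed subgroup containing $\supp\nu$; if $\nu$ is not spread out, take a $\mu$-null set carrying all the measures $\nu^{*k}$. The indicator of $B$ violates (ii).
\end{proof}

\subsection{Approximation by a Wiener process}

We keep the assumptions and notation of Section \ref{martingalesection}, now with $p\ge2$, and write $C=C(f,\nu)$. The random variable $D(x)=g(xX_1)-u(x)$ has mean zero for each $x\in G$. Its variance
\[ v(x)=\E D(x)^2=P(g^2)(x)-u(x)^2 \]
is a bounded Borel function of $x$, and $\E(D_k^2\mid\F_{k-1})=v(S_{k-1})$.

\begin{lem}\label{variance}
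The series in \eqref{Cdef} is Ces\`aro summable, and $C=\int_Gv\dd\mu\ge0$.
\end{lem}

\begin{proof}
We have $\sum_{k=1}^nP^kf=u-P^nu$. Writing $u=w-Pw$ with $w\in\B_0$, we see that the Ces\`aro means of $P^nu$ tend to $0$ uniformly. Hence $C=\int_G(f^2+2fu)\dd\mu=\int_G(g^2-u^2)\dd\mu=\int_Gv\dd\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wiener}]
We use the embedding method of Strassen \cite{STR}. Let $p=2+\delta$, and fix $\beta$ with $2/p<\beta<2\theta$; note that $\beta>1/2$. By Chow's strong law, martingale differences which are bounded in $L^{p/2}$ have partial sums $o(N^\beta)$ a.s. Applying this to $D_k^2-v(S_{k-1})$, and Theorem \ref{main} (iii) to $v$, we get
\begin{equation}\label{squares}
\sum_{k=1}^ND_k^2=CN+o(N^\beta)\quad\text{a.s.}
\end{equation}

The Skorokhod embedding for martingales \cite[Theorem A.1]{HH} provides, on some probability space, a Wiener process $W$, random times $0=T_0\le T_1\le\cdots$ and a filtration $(\mathcal G_k)$ with the following properties. The sequence $(W(T_k))$ is distributed as $(M_k)$. The increments $\tau_k=T_k-T_{k-1}$ and $\tilde D_k=W(T_k)-W(T_{k-1})$ are $\mathcal G_k$-measurable, and
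\[ \E(\tau_k\mid\mathcal G_{k-1})=\E(\tilde D_k^2\mid\mathcal G_{k-1}),\qquad\E\tau_k^{p/2}\ll\E|\tilde D_k|^p . \]
So $\tau_k-\tilde D_k^2$ are also martingale differences bounded in $L^{p/2}$. Since \eqref{squares} holds for $\tilde D_k$ as well, $T_N=CN+o(N^\beta)$ a.s.

Thus a.s., for all large $N$ the interval $\{s\ge0:|s-CN|\le N^\beta\}$ contains $T_N$ and all the points $Ct$ with $N\le t<N+1$. By the reflection principle and the Borel--Cantelli lemma, the oscillation of $W$ on this interval is a.s.\ $O(N^{\beta/2}\log N)$. Therefore $W(T_{\lfloor t\rfloor})=W(Ct)+o(t^\theta)$ a.s. The processes $W(T_{\lfloor t\rfloor})$ and $W(Ct)$ are distributed as $M_{\lfloor t\rfloor}$ and $\sqrt C\,W(t)$, respectively, and \eqref{approximation} finishes the proof.
\end{proof}

\subsection{Central limit theorem}

\begin{proof}[Proof of Theorem \ref{clt}]
If $C=0$, then $v\in\B_0$, so $v=w-Pw$ with $w$ bounded. Hence $\E M_N^2=\sum_{k=0}^{N-1}P^kv(e)=w(e)-P^Nw(e)$ is bounded, and (ii) follows from \eqref{approximation}.

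For (i) we use a first order version of Nagaev's method \cite{N}, in which Proposition \ref{poisson} supplies an approximate eigenfunction. Let $0<|t|\le1$. All estimates below are uniform in $t$, $x$, $n$ and $N$. Put
\[ q(x)=\E\exp(itD(x)),\qquad\lambda=\int_Gq\dd\mu,\qquad\gamma=\exp(-Ct^2/2) . \]
We know that $\E D(x)=0$ and that $v$ is bounded with integral $C$. Moreover, $\int_G\E|D(x)|^{2+\delta}\dd\mu(x)<\infty$ because $g\in L^{2+\delta}(G)$. Taylor's formula thus gives $q(x)=1+O(t^2)$ and $\lambda=\gamma+O(|t|^{2+\delta})$. By Proposition \ref{poisson} there is a $w$, depending on $t$, with $w-Pw=q-\lambda$ and $\|w\|_\infty\ll t^2$. Since $\E|\exp(itD(x))-1|\ll|t|$,
\[ \begin{split}
\E\left[\exp(itD(x))(1+w(xX_1))\right]&=q(x)+Pw(x)+O(|t|^3)\\
&=\lambda+w(x)+O(|t|^3)\\
&=\gamma(1+w(x))+O(|t|^{2+\delta}) .
\end{split} \]
Let $\psi_n=\E[\exp(itM_n)(1+w(S_n))]$. Conditioning on $\F_n$, we obtain $\psi_{n+1}=\gamma\psi_n+O(|t|^{2+\delta})$. As $\psi_0=1+O(t^2)$ and $1-\gamma\gg t^2$, iteration yields $\psi_N=\gamma^N+O(|t|^\delta)$. By \eqref{approximation},
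\[ \chi_N(t):=\E\exp\Big(it\sum_{k=1}^Nf(S_k)\Big)=\psi_N+O(|t|)=\exp(-CNt^2/2)+O(|t|^\delta) . \]
Esseen's smoothing inequality \cite[Section XVI.3]{FE} states that for any $T>0$ the supremum in (i) is at most an absolute constant times
\[ \int_{-T}^T\frac{|\chi_N(t)-\exp(-CNt^2/2)|}{|t|}\dd t+\frac1{T\sqrt{CN}} . \]
For $T\le1$ this is $\ll T^\delta+T^{-1}N^{-1/2}$, and we choose $T=N^{-1/(2+2\delta)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
Assume (i), and let $f$ be as in (ii). By Theorem \ref{clt} it is enough to exclude $C=0$, which we do as in Boyer \cite[Section 3]{BY}. Lemma \ref{variance} gives
\[ C=\int_G\|g(\,\cdot\,y)-u\|_2^2\dd\nu(y), \]
and the integrand is continuous in $y$. If $C=0$, it vanishes on $\supp\nu$. Then $g$, as an element of $L^2(G)$, is invariant under right translation by the closed subgroup $H$ generated by the elements $y^{-1}z$ with $y,z\in\supp\nu$. Since $\nu$ is central, $H$ is normal. Since $\supp\nu$ lies in a coset of $H$, strict aperiodicity gives $H=G$. So $g$ is a.e.\ constant and $f=g-Pg=0$ a.e., a contradiction.

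Now assume (ii); here we again follow \cite{BO}. If $\nu$ is not spread out, then $G$ is nontrivial, and some $\mu$-null Borel set $B$ a.s.\ contains every $S_k$, $k\ge1$. Take a nonzero continuous function with integral zero, and redefine it as $0$ on $B$. Its sums along the walk vanish, contrary to (ii). Hence $\nu$ is spread out.

If $\nu$ is not adapted or not strictly aperiodic, then there are a proper closed subgroup $H$ and an element $y\in G$ such that $S_k\in y^kH$ a.s.\ for all $k$. We have $\mu(H)<1$ because $H$ is proper and closed, and $\mu(H)>0$ because $\nu$ is spread out. Thus (ii) applies to $f=\mathbf 1_H-\mu(H)$. But the sums $\sum_{k=1}^Nf(S_k)$ are then nonrandom, which is again a contradiction.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AG} M.\ Anoussis and D.\ Gatzouras: \textit{A spectral radius formula for the Fourier transform on compact groups and applications to random walks.} Adv.\ Math.\ 188 (2004), 425--443.

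\bibitem{AZ} K.\ Azuma: \textit{Weighted sums of certain dependent random variables.} T\^ohoku Math.\ J.\ (2) 19 (1967), 357--367.

\bibitem{BE} A.\ Berger and S.\ N.\ Evans: \textit{A limit theorem for occupation measures of L\'evy processes in compact groups.} Stoch.\ Dyn.\ 13 (2013), 1250008.

\bibitem{B} R.\ N.\ Bhattacharya: \textit{Speed of convergence of the $n$-fold convolution of a probability measure on a compact group.} Z.\ Wahrscheinlichkeitstheorie und Verw.\ Gebiete 25 (1972/73), 1--10.

\bibitem{BO} B.\ Borda: \textit{Equidistribution of random walks on compact groups.} Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.\ 57 (2021), no.\ 1. Statements and numbering refer to the preprint arXiv:1906.09432 of June 2019.

\bibitem{BY} J.-B.\ Boyer: \textit{Central limit theorem and law of the iterated logarithm for the linear random walk on the torus.} arXiv:1602.03849 (2016).

\bibitem{BR} A.\ Brunel and D.\ Revuz: \textit{Quelques applications probabilistes de la quasi-compacit\'e.} Ann.\ Inst.\ H.\ Poincar\'e Sect.\ B 10 (1974), 301--337.

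\bibitem{CL} G.\ Cohen and M.\ Lin: \textit{Doeblin's condition, $\rho$-mixing and spectra of convolution operators on the circle.} arXiv:2601.17738 (2026).

\bibitem{FE} W.\ Feller: \textit{An Introduction to Probability Theory and Its Applications, Vol.\ II.} Second edition. Wiley, New York, 1971.

\bibitem{GKO} B.\ Gelbaum, G.\ K.\ Kalisch and J.\ M.\ H.\ Olmsted: \textit{On the embedding of topological semigroups and integral domains.} Proc.\ Amer.\ Math.\ Soc.\ 2 (1951), 807--821.

\bibitem{GM} P.\ W.\ Glynn and S.\ P.\ Meyn: \textit{A Liapounov bound for solutions of the Poisson equation.} Ann.\ Probab.\ 24 (1996), 916--931.

\bibitem{GL} M.\ I.\ Gordin and B.\ A.\ Lif\v sic: \textit{The central limit theorem for stationary Markov processes.} Dokl.\ Akad.\ Nauk SSSR 239 (1978), 766--767.

\bibitem{HH} P.\ Hall and C.\ C.\ Heyde: \textit{Martingale Limit Theory and Its Application.} Academic Press, New York, 1980.

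\bibitem{KI} Y.\ Kawada and K.\ It\^o: \textit{On the probability distribution on a compact group. I.} Proc.\ Phys.-Math.\ Soc.\ Japan (3) 22 (1940), 977--998.

\bibitem{MT} S.\ Meyn and R.\ L.\ Tweedie: \textit{Markov Chains and Stochastic Stability.} Second edition. Cambridge University Press, Cambridge, 2009.

\bibitem{N} S.\ V.\ Nagaev: \textit{Some limit theorems for stationary Markov chains.} Theory Probab.\ Appl.\ 2 (1957), 378--406.

\bibitem{PR} R.\ Prohaska: \textit{Spread out random walks on homogeneous spaces.} arXiv:1910.00467 (2019).

\bibitem{STR} V.\ Strassen: \textit{Almost sure behavior of sums of independent random variables and martingales.} Proc.\ Fifth Berkeley Sympos.\ Math.\ Statist.\ and Probability, Vol.\ II, Part 1, 315--343. Univ.\ California Press, Berkeley, 1967.

\bibitem{ST} K.\ Stromberg: \textit{Probabilities on a compact group.} Trans.\ Amer.\ Math.\ Soc.\ 94 (1960), 295--309.

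\end{thebibliography}
\end{document}
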